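\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{problem}{Problem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\bu}{{\bf u}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bd}{{\bf d}}
\newcommand{\bD}{{\bf D}}
\newcommand{\er}{{\bf e}_r}
\newcommand{\dt}{\Delta t}
\newcommand{\one}{{\bf 1}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cQ}{{\cal Q}}

\begin{document}

\title{\sc A short Eulerian proof of existence of weak solutions for viscous flow in a channel with an elastic or viscoelastic Koiter wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a pressure-driven, incompressible, viscous flow in a 2D channel whose wall is a linearly viscoelastic or linearly elastic Koiter shell. Muha and \v{C}ani\'c showed that this moving boundary problem has a weak solution, obeying an energy estimate, for all time or until the channel closes. We give a short, self-contained proof of their theorem which covers both shell models at once.

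The fluid velocity is continued above the wall by the wall velocity, and the backward Euler method is applied to the weak formulation in physical coordinates. Each step is one linear problem, and the scheme runs for all time. Compactness is proved at each fixed time, using the approximate velocities as their own test functions, and is then integrated in time by dominated convergence.
\end{abstract}

\section{Introduction}

We revisit the existence of weak solutions to a fluid-structure interaction (FSI) problem which serves as a benchmark in the modeling of arterial blood flow. A Newtonian fluid is pushed through a two-dimensional channel by the dynamic pressure prescribed at its ends. The wall is a clamped Koiter shell, with or without structural viscosity. The fluid adheres to the wall and loads it, so the fluid domain is one of the unknowns. The theorem of Muha and \v{C}ani\'c \cite{MC13} provides, for all data of finite energy, a weak solution which lasts as long as the channel stays open.

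Strong solutions of related fluid-beam models were constructed in \cite{BdV,Leq,GH}. For weak solutions there are two main lines of proof. The first goes back to Chambolle, Desjardins, Esteban and Grandmont \cite{CDEG}, who treated a viscoelastic plate. One regularizes and linearizes the problem, solves it by a Galerkin method, restores the coupling by a fixed point theorem, and removes the regularization. Grandmont \cite{G} reached the elastic plate by a further, vanishing viscosity limit. Shells were treated along the same line by Lengeler and R\r{u}\v{z}i\v{c}ka \cite{LR}, and by Eberlein and R\r{u}\v{z}i\v{c}ka \cite{ER} with natural boundary conditions. Casanova, Grandmont and Hillairet \cite{CGH} continued solutions of a periodic fluid-beam problem beyond contact.

The second line is that of \cite{MC13}: the problem is mapped to a reference domain, discretized in time, and split into a fluid step and a structure step. Compactness is the delicate point. In arXiv:1207.5125 the time shifts of the velocities are estimated from a bound of the form $\sum_n\|v^{n+1}-v^n\|^2\le C$. Such a bound does not suffice by itself, as the example $v^n=\sin(n/\sqrt N)$, $0\le n\le N$, with time step $1/N$ shows. An argument which also uses the equation is supplied by the generalized Aubin-Lions-Simon theorem of \cite{MC19}. To apply it one constructs common test spaces and transfer operators between time levels, and verifies a uniform Ehrling inequality.

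The {\bf contribution} of this paper is a proof of the full theorem of \cite{MC13} with no splitting, regularization, fixed point, time-shift estimate for the velocity, or continuation in time. It rests on two observations.

The first concerns the {\bf approximation}. Once the velocity is extended vertically by the wall velocity, the transport theorem for the kinetic energy becomes the algebraic identity \eqref{transport}, valid for any two wall positions. The backward Euler method for the weak formulation is then linear and stable at every step, even if the discrete wall crosses the axis. All approximations are divergence free on one fixed strip, so a test function need not be adapted to each of them.

The second concerns {\bf compactness}. At each fixed time, the equation forces the momentum to converge when paired with a fixed test field. A slight vertical compression turns the difference of two approximate velocities into such a field. Any two limit points therefore differ by a field orthogonal to itself. This argument does not use structural viscosity.

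Several ingredients are borrowed. The vertical extension, the vertical compression and the Korn equality come from \cite{CDEG}; see also \cite{G}, and \cite{CGH} for spaces of extended fields that allow contact. Lagging the geometry by one step, and correcting the mass term accordingly, is the idea of \cite{MC13}. The closest scheme we know is the linear monolithic one of Schwarzacher, She and T\r{u}ma \cite{SST}, which is posed on a reference domain and analyzed by comparison with a smooth solution. Eulerian time stepping by extension is used in numerical analysis in \cite{LO,OvW}. Upgrading weak convergence of momenta by a gradient bound is Hopf's method \cite{Hopf}; for moving domains see \cite{LR,Moussa}. Our fixed-time version is close in spirit to the criteria of Rossi and Savar\'e \cite{RS}, and the truncation in \eqref{trunc} is the device of Brezis and Lieb \cite{BL}.

No result of these papers is used in the proof. Apart from elementary functional analysis, we need only the following facts about a fixed rectangle ${\cal O}$. The embedding $H^1({\cal O})\to L^p({\cal O})$ and the trace $H^1({\cal O})\to L^p(\partial{\cal O})$ are compact for $p<\infty$, and Poincar\'e's inequality holds for functions vanishing on a fixed boundary segment. Our scheme is not the splitting scheme of \cite{MC13}, and we make no claim about the convergence of the latter. The main result is Theorem~\ref{main}.

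\section{Problem description}

Let $L$ and $R$ be the length and the reference half-width of the channel. Write $\eta(t,z)$ for the vertical displacement of the wall and $\zeta=R+\eta$ for its height. The fluid fills
$$
\Omega_\eta(t)=\{(z,r):0<z<L,\ 0<r<\zeta(t,z)\}.
$$
The top, bottom, left and right parts of the boundary are $\Gamma_\eta(t)$, $\Gamma_b$, $\Gamma_{in}$ and $\Gamma_{out}$. The fluid stress is $\sigma=-p{\bf I}+2\mu\bD(\bu)$, where $\bD(\bu)=\frac12(\nabla\bu+\nabla\bu^T)$.

\begin{problem}\label{FSI}
Find $\bu=(u_z,u_r)$, $p$ and $\eta$ such that
\begin{align*}
\rho_f(\partial_t\bu+(\bu\cdot\nabla)\bu)=\nabla\cdot\sigma,\quad \nabla\cdot\bu&=0 &&\text{in }\Omega_\eta(t),\\
p+\tfrac{\rho_f}{2}|\bu|^2=P_{in/out}(t),\quad u_r&=0 &&\text{on }\Gamma_{in/out},\\
\partial_ru_z=u_r&=0 &&\text{on }\Gamma_b,
\end{align*}
and, for $z\in(0,L)$, with the fluid quantities evaluated at $(z,\zeta(t,z))$,
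\begin{gather*}
\bu=\partial_t\eta\,\er,\\
\rho_sh\,\partial_t^2\eta+(C_0-C_1\partial_z^2+C_2\partial_z^4)\eta+(D_0-D_1\partial_z^2+D_2\partial_z^4)\partial_t\eta
=-\sqrt{1+(\partial_z\eta)^2}\,\sigma{\bf n}\cdot\er .
\end{gather*}
Moreover $\eta=\partial_z\eta=0$ at $z=0,L$, and $(\bu,\eta,\partial_t\eta)=(\bu_0,\eta_0,v_0)$ at $t=0$.
\end{problem}

The constants $\rho_f,\rho_s,\mu,h,C_0,C_1,C_2$ are positive. The $D_i$ are either all positive (the {\bf viscoelastic case}) or all zero (the {\bf elastic case}). Throughout, the data satisfy
\begin{equation}\label{data}
\begin{gathered}
\eta_0\in H^2_0(0,L),\quad \min_{[0,L]}(R+\eta_0)>0,\quad v_0\in L^2(0,L),\quad \bu_0\in L^2(\Omega_{\eta_0})^2,\\
P=(P_{in},P_{out})\in L^2(0,\tau)^2\quad\text{for every }\tau<\infty.
\end{gathered}
\end{equation}

\subsection{The energy of the problem}
The elastic and viscous forms of the shell are
$$
a_S(\eta,\psi)=\sum_{i=0}^2C_i\int_0^L\partial_z^i\eta\,\partial_z^i\psi,\qquad
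a_S'(v,\psi)=\sum_{i=0}^2D_i\int_0^L\partial_z^iv\,\partial_z^i\psi,
$$
with $a_S'=0$ in the elastic case. The energy and the dissipation are
\begin{align*}
E(t)&=\frac{\rho_f}{2}\|\bu\|^2_{L^2(\Omega_\eta(t))}+\frac{\rho_sh}{2}\|\partial_t\eta\|^2_{L^2(0,L)}+\frac12a_S(\eta,\eta),\\
D(t)&=\mu\|\bD(\bu)\|^2_{L^2(\Omega_\eta(t))}+a_S'(\partial_t\eta,\partial_t\eta),
\end{align*}
and $E_0$ denotes the energy of the initial data. The pressure data act through
$$
\langle F(t),\bq\rangle=P_{in}(t)\int_0^Rq_z(0,r)\,dr-P_{out}(t)\int_0^Rq_z(L,r)\,dr .
$$

\section{Weak solutions}

\subsection{Notation and function spaces}
Let $\Pi=(0,L)\times(0,\infty)$, $B_M=(0,L)\times(0,M)$ and $\Omega=B_1$. For $g\in C[0,L]$, of any sign, put $\Omega(g)=\{(z,r)\in\Pi:r<g(z)\}$ and
$$
b_g(\bw,\bu,\bq)=\frac12\int_{\Omega(g)}\big((\bw\cdot\nabla)\bu\cdot\bq-(\bw\cdot\nabla)\bq\cdot\bu\big).
$$
Thus $\Omega_\eta(t)=\Omega(\zeta(t))$. Let $\cV_F(t)$ be the space of divergence-free fields in $H^1(\Omega_\eta(t))^2$ with $u_z=0$ on $\Gamma_\eta(t)$ and $u_r=0$ on the rest of the boundary. A hat denotes the pull-back to the reference domain: $\hat\bq(t,z,s)=\bq(t,z,\zeta(t,z)s)$.

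The test space $\cQ(0,T)$ consists of the pairs $(\bq,\psi)$ with $\bq(t)\in\cV_F(t)$, $\hat\bq(t,z,1)=\psi(t,z)\er$, and
$$
\psi\in C^1_c([0,T);H^2_0(0,L)),\quad \hat\bq\in C_c([0,T);H^1(\Omega)^2),\quad \partial_t\hat\bq\in L^2(0,T;L^{4/3}(\Omega)^2).
$$
The time derivatives in the two coordinate systems are related by
\begin{equation}\label{chain}
\widehat{\partial_t\bq}=\partial_t\hat\bq-\frac{s\,\partial_t\eta}{\zeta}\,\partial_s\hat\bq ,
\end{equation}
and both belong to $L^2(0,T;L^{4/3})$; see Lemma~\ref{testfn}. The test functions of \cite{MC13} are $C^1$ in time with values in $H^1$. By \eqref{chain} they belong to $\cQ(0,T)$, whichever of the two coordinate systems is used to express this requirement.

\subsection{Weak solution on the moving domain}

\begin{definition}\label{def}
Let $0<T\le\infty$. A pair $(\bu,\eta)$ with $\eta(0)=\eta_0$ and $\zeta>0$ on $[0,T)\times[0,L]$ is a weak solution of Problem~\ref{FSI} on $(0,T)$ if, for every $T'<T$,
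\begin{enumerate}
\item[(i)] $\eta\in W^{1,\infty}(0,T';L^2(0,L))\cap L^\infty(0,T';H^2_0(0,L))$, and in the viscoelastic case also $\eta\in H^1(0,T';H^2_0(0,L))$;
\item[(ii)] $\bu\in L^\infty(0,T';L^2(\Omega_\eta(t)))\cap L^2(0,T';\cV_F(t))$ and $\bu(t,z,\zeta(t,z))=\partial_t\eta(t,z)\er$;
\end{enumerate}
and if, for every $(\bq,\psi)\in\cQ(0,T)$,
\begin{multline}\label{weak}
\int_0^T\Big(-\rho_f\int_{\Omega_\eta(t)}\bu\cdot\partial_t\bq+\rho_fb_\zeta(\bu,\bu,\bq)+2\mu\int_{\Omega_\eta(t)}\bD(\bu):\bD(\bq)\\
-\frac{\rho_f}{2}\int_0^L(\partial_t\eta)^2\psi-\rho_sh\int_0^L\partial_t\eta\,\partial_t\psi+a_S(\eta,\psi)+a_S'(\partial_t\eta,\psi)\Big)dt\\
=\int_0^T\langle F,\bq\rangle\,dt+\rho_f\int_{\Omega_{\eta_0}}\bu_0\cdot\bq(0)+\rho_sh\int_0^Lv_0\psi(0).
\end{multline}
\end{definition}

This is the weak formulation of \cite{MC13}. Its version on the reference domain, also stated there, results from changing variables in \eqref{weak} and using \eqref{chain} together with
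$\int_0^L(\partial_t\eta)^2\psi=\int_\Omega\partial_t\eta\,\partial_s(s\,\hat\bu\cdot\hat\bq)$.

\subsection{Weak solution on a fixed strip}
We say that a field $\bu$ on $\Pi$ has \emph{wall velocity} $v$ if $\bu=v(z)\er$ for all large $r$. The wall velocities of $\bu,\bq,\bw$ are always called $v,\psi,\omega$, and carry the same indices as the fields. For $g\in C[0,L]$ define
\begin{multline*}
V(g)=\{\bu:\ \bu\in H^1(B_M)^2\text{ for all }M,\quad \nabla\cdot\bu=0,\quad u_r=0\text{ on }\partial\Pi,\\
\bu=v\er\text{ a.e. on }\Pi\setminus\Omega(g)\text{ with }v\in H^2_0(0,L)\}.
\end{multline*}
These spaces increase with $g$. If $M>\max|g|$, then $u_r$ vanishes at the bottom of $B_M$ and $u_z$ at its top. By Poincar\'e's inequality, the norm
$(\|\nabla\bu\|^2_{L^2(\Omega(g))}+\|v\|^2_{H^2})^{1/2}$ therefore controls $\|\bu\|_{H^1(B_M)}$, and it makes $V(g)$ a Hilbert space. Set
\begin{align*}
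m_g(\bu,\bq)&=\rho_f\int_{\Omega(g)}\bu\cdot\bq+\rho_sh\int_0^Lv\psi,\\
c_g(\bw;\bu,\bq)&=\rho_fb_g(\bw,\bu,\bq)-\frac{\rho_f}{2}\int_0^L\omega v\psi+2\mu\int_{\Omega(g)}\bD(\bu):\bD(\bq)+a_S'(v,\psi).
\end{align*}
Extend $\bu$, $\bq$ and $\bu_0$ above the wall by $\partial_t\eta\,\er$, $\psi\er$ and $v_0\er$. Then \eqref{weak} reads
\begin{equation}\label{weakstrip}
\int_0^T\big(-m_\zeta(\bu,\partial_t\bq)+c_\zeta(\bu;\bu,\bq)+a_S(\eta,\psi)-\langle F,\bq\rangle\big)dt=m_{R+\eta_0}(\bu_0,\bq(0)).
\end{equation}

The first lemma contains everything needed for the energy estimate. It makes no positivity assumption on $g$.

\begin{lemma}\label{ident}
Let $g\in C[0,L]$ and $\bu\in V(g)$.
\begin{enumerate}
\item[(a)] If $g=\min(g_1,g_2)$ with $g_1,g_2\in C[0,L]$, then
\begin{equation}\label{transport}
m_{g_2}(\bu,\bu)-m_{g_1}(\bu,\bu)=\rho_f\int_0^L(g_2-g_1)v^2 .
\end{equation}
\item[(b)] $\|\nabla\bu\|^2_{L^2(\Omega(g))}=2\|\bD(\bu)\|^2_{L^2(\Omega(g))}$.
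\item[(c)] There is $K=K(\mu,R,L)$ such that, if $g(0)=g(L)=R$, then
$$|\langle F(t),\bu\rangle|\le\mu\|\bD(\bu)\|^2_{L^2(\Omega(g))}+K|P(t)|^2 .$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We compare the two sides on almost every vertical line. If $g(z)>0$, then $|\bu|^2=v(z)^2$ between $g_1(z)$ and $g_2(z)$. If $g(z)\le0$, then $\bu=v(z)\er$ on the whole line. In that case $u_r(z,0)=0$ forces $v(z)=0$, and the line contributes to neither side.

(b) Pointwise, $2|\bD(\bu)|^2-|\nabla\bu|^2=(\nabla\cdot\bu)^2-2\det\nabla\bu$. Choose a smooth $\chi(r)$ equal to $1$ for $r\le\max|g|$ and to $0$ for $r\ge M$, where $M$ is large. Then $\varphi=\chi u_r\in H^1_0(B_M)$. Since $\nabla u_z=0$ a.e. outside $\Omega(g)$,
$$
\int_{\Omega(g)}\det\nabla\bu=\int_{B_M}(\partial_zu_z\,\partial_r\varphi-\partial_ru_z\,\partial_z\varphi).
$$
The right side vanishes for all $\varphi\in C_c^\infty(B_M)$, hence for all $\varphi\in H^1_0(B_M)$.

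(c) As $g$ is continuous and $g(0)=R$, the trace of $u_z$ vanishes on $\{0\}\times(R,2R)$. The trace and Poincar\'e inequalities on the fixed rectangle $B_{2R}$ give
$$
|\langle F,\bu\rangle|\le C(R,L)|P|\,\|\nabla u_z\|_{L^2(B_{2R})}\le C(R,L)|P|\,\|\nabla\bu\|_{L^2(\Omega(g))}.
$$
Now use (b) and Young's inequality.
\end{proof}

The second lemma transfers the Sobolev and Rellich theorems to these spaces. Let $\cG_M$ be the set of functions $g$ with $1/M\le g\le M-1$ and Lipschitz constant at most $M$.

\begin{lemma}\label{rellich}
\begin{enumerate}
\item[(a)] If $g\in\cG_M$ and $\bu\in V(g)$, then $\|\bu\|_{L^6(B_M)}\le C(M,L)\|\nabla\bu\|_{L^2(\Omega(g))}$.
\item[(b)] Let $g_k\in\cG_M$ converge uniformly to $g$, and let $\bu_k\in V(g_k)$ with $\|\nabla\bu_k\|_{L^2(\Omega(g_k))}$ bounded. Then a subsequence converges in $L^2(B_M)$ to a field $\bu$ of the form $v(z)\er$ above the graph of $g$. On $\Omega(g)$ this field is in $H^1$ and divergence free. Its trace is $v\er$ on the graph, and $u_r=0$ on the rest of $\partial\Omega(g)$.
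\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\hat\bu(z,s)=\bu(z,g(z)s)$. We have $\hat u_r=0$ at $s=0$ and $\hat u_z=0$ at $s=1$, so $\|\hat\bu\|_{H^1(\Omega)}\le C\|\nabla\bu\|_{L^2(\Omega(g))}$. For $s>1$, the field $\hat\bu$ equals its trace $v\er$ at $s=1$. The Sobolev and trace embeddings thus bound $\hat\bu$ in $L^6(B_{M^2})$, which gives (a).

(b) Put $\hat\bu_k(z,s)=\bu_k(z,g_k(z)s)$. The two embeddings are compact, so a subsequence converges to some $\hat\bu$ weakly in $H^1(\Omega)$ and strongly in $L^2(B_{M^2})$. The boundary conditions pass to the limit, and $\hat\bu$ again equals its top trace for $s>1$. The operators $f\mapsto f(z,r/g_k(z))$ from $L^2(B_{M^2})$ to $L^2(B_M)$ are uniformly bounded. They converge on uniformly continuous $f$, hence on every $f$. Therefore $\bu_k\to\bu:=\hat\bu(z,r/g(z))$ in $L^2(B_M)$, and $\nabla\cdot\bu=0$ follows in the sense of distributions.
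\end{proof}

Finally, for $\lambda>1$ we define the vertical compression
$$
(S_\lambda\bu)(z,r)=\big(\lambda u_z(z,\lambda r),\,u_r(z,\lambda r)\big).
$$
It multiplies the (rescaled) divergence by $\lambda$ and keeps the wall velocity, so
\begin{equation}\label{squeeze}
S_\lambda V(g)\subset V(g/\lambda).
\end{equation}
On fields of the form $v(z)\er$ for $r>M-1$, the operators $S_\lambda$ are bounded in the norms of $L^p(B_M)$, $p<\infty$, and of $H^1(B_M)$, uniformly for $\lambda\le2$. They converge strongly to the identity as $\lambda\downarrow1$, by the continuity of dilations in $L^p$.

\section{Approximate solutions}

Fix $N\in{\mathbb N}$, and let $\dt=1/N$ and $t_n=n\dt$. Start from $\eta^0=\eta_0$, $\zeta^0=R+\eta_0$, and $\bu^0=\bu_0$ extended by $v_0\er$. At step $n\ge1$ the advecting field and the geometry are taken from the past:
$$
\bw^1=0,\qquad \bw^n=\bu^{n-1}\ \ (n\ge2),\qquad \zeta^n=\zeta^{n-1}+\dt\,\omega^n,\qquad g^n=\min(\zeta^{n-1},\zeta^n).
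$$
We look for $\bu^n\in V(g^n)$ such that, with $\eta^n=\eta^{n-1}+\dt\,v^n$,
\begin{equation}\label{scheme}
m_{\zeta^n}(\bu^n,\bq)-m_{\zeta^{n-1}}(\bu^{n-1},\bq)+\dt\big(c_{g^n}(\bw^n;\bu^n,\bq)+a_S(\eta^n,\psi)\big)=\int_{t_{n-1}}^{t_n}\langle F,\bq\rangle\,dt
\end{equation}
for all $\bq\in V(g^n)$. Note that $\zeta^n=R+\eta^{n-1}$ for $n\ge1$. Put
$$
E^n=\tfrac12m_{\zeta^n}(\bu^n,\bu^n)+\tfrac12a_S(\eta^n,\eta^n),\qquad
D^n=\mu\|\bD(\bu^n)\|^2_{L^2(\Omega(g^n))}+a_S'(v^n,v^n),
$$
so that $E^0=E_0$.

\begin{proposition}\label{step}
For every $n\ge1$, problem \eqref{scheme} has a unique solution, and
$$
E^n+\dt\,D^n\le E^{n-1}+K\int_{t_{n-1}}^{t_n}|P|^2dt .
$$
\end{proposition}

\begin{proof}
Let $\bu\in V(g^n)$. We have $b_{g^n}(\bw^n,\bu,\bu)=0$ and $\dt\,\omega^n=\zeta^n-\zeta^{n-1}$. Hence \eqref{transport} gives
\begin{multline}\label{diag}
m_{\zeta^n}(\bu,\bu)+\dt\,c_{g^n}(\bw^n;\bu,\bu)\\
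=\tfrac12m_{\zeta^n}(\bu,\bu)+\tfrac12m_{\zeta^{n-1}}(\bu,\bu)+\dt\big(2\mu\|\bD(\bu)\|^2_{L^2(\Omega(g^n))}+a_S'(v,v)\big).
\end{multline}
Problem \eqref{scheme} is linear in $\bu^n$, with the bilinear form
$$m_{\zeta^n}(\bu,\bq)+\dt\,c_{g^n}(\bw^n;\bu,\bq)+\dt^2a_S(v,\psi).$$
This form is bounded on $V(g^n)$, because $\bw^n\in H^1(B_M)\subset L^4(B_M)$ for all $M$ and $\omega^n$ is bounded. It is coercive by \eqref{diag}, Lemma~\ref{ident}(b) and the coercivity of $a_S$ on $H^2_0(0,L)$. The remaining terms of \eqref{scheme} are bounded linear functionals of $\bq$, so the Lax-Milgram lemma applies.

Now take $\bq=\bu^n$ in \eqref{scheme}. Use \eqref{diag}, Lemma~\ref{ident}(c), and the inequalities
\begin{gather*}
m_{\zeta^{n-1}}(\bu^{n-1},\bu^n)\le\tfrac12m_{\zeta^{n-1}}(\bu^{n-1},\bu^{n-1})+\tfrac12m_{\zeta^{n-1}}(\bu^n,\bu^n),\\
\dt\,a_S(\eta^n,v^n)=a_S(\eta^n,\eta^n-\eta^{n-1})\ge\tfrac12a_S(\eta^n,\eta^n)-\tfrac12a_S(\eta^{n-1},\eta^{n-1}).
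\end{gather*}
The stated estimate follows.
\end{proof}

For $t\in(t_{n-1},t_n]$ write $\bar t=t_n$, and let $\bu_N,\bw_N,\eta_N,\zeta_N,g_N,E_N,D_N$ take at $t$ the values of step $n$. Put
$$X_N(t)=\|\nabla\bu_N(t)\|_{L^2(\Omega(g_N(t)))}.$$

\begin{lemma}[Uniform bounds]\label{bounds}
For all $N$ and all $t>0$,
\begin{equation}\label{energyN}
E_N(t)+\int_0^{\bar t}D_N\le E_0+K\int_0^{\bar t}|P|^2 .
\end{equation}
For all finite $\tau$ and $M$, the sequences $\eta_N$, $v_N$, $\bu_N$, $X_N$ are bounded in
$$L^\infty(0,\tau;H^2_0(0,L)),\quad L^\infty(0,\tau;L^2(0,L)),\quad L^\infty(0,\tau;L^2(B_M)),\quad L^2(0,\tau),$$
respectively. In the viscoelastic case $v_N$ is also bounded in $L^2(0,\tau;H^2_0(0,L))$.
\end{lemma}

\begin{proof}
Sum the estimate of Proposition~\ref{step} over $n$. For $\bu_N$, use that $\bu_N=v_N\er$ outside $\Omega(\zeta_N)$. For $X_N$, use Lemma~\ref{ident}(b).
\end{proof}

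\section{Convergence of approximate solutions}

The piecewise linear functions $\tilde\eta_N(t)=\eta_0+\int_0^tv_N$ satisfy $\tilde\eta_N(t_n)=\eta^n$. On each $[0,\tau]$ they are uniformly Lipschitz with values in $L^2(0,L)$. They also stay in a bounded subset of $H^2_0(0,L)$, which is relatively compact in $C^1[0,L]$. By the Arzel\`a-Ascoli theorem, weak* compactness and a diagonal argument, we may pass to a subsequence such that, for all finite $\tau$ and $M$,
\begin{equation}\label{weakconv}
\tilde\eta_N\to\eta\ \text{ in }C([0,\tau];C^1[0,L]),\qquad \bu_N\rightharpoonup\bu\ \text{ weakly* in }L^\infty(0,\tau;L^2(B_M)).
\end{equation}
Then $\eta(0)=\eta_0$, and $\bu$ has wall velocity $v=\partial_t\eta$, the weak* limit of $v_N$. In the viscoelastic case $v_N\rightharpoonup v$ in $L^2(0,\tau;H^2_0(0,L))$ as well.

The functions $\eta_N(t)$, $\zeta_N(t)$ and $g_N(t)$ are built from values of $\tilde\eta_N$ at times within $2\dt$ of $t$. So $\eta_N(t)\rightharpoonup\eta(t)$ in $H^2_0(0,L)$ for every $t>0$, and
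\begin{equation}\label{geom}
\zeta_N\to\zeta,\quad g_N\to\zeta\quad\text{uniformly on }(0,\tau]\times[0,L],\qquad \zeta=R+\eta .
\end{equation}
The existence time is now read off from the limit:
\begin{equation}\label{T}
T=\sup\{t>0:\ \zeta>0\text{ on }[0,t]\times[0,L]\}\in(0,\infty].
\end{equation}

\subsection{Strong convergence of the velocities}
Fix $T'<T$. Choose $M$ so that $\zeta(t)$, $\zeta_N(t)$ and $g_N(t)$ belong to $\cG_M$ for $0<t\le T'$ and all large $N$; only such $N$ are considered. Write $B=B_M$ and $\|\cdot\|_p=\|\cdot\|_{L^p(B)}$. All fields below are given by their wall velocity for $r>M-1$, so $\|v\|_{L^p(0,L)}\le\|\bu\|_p$.

By Lemma~\ref{bounds} and Lemma~\ref{rellich}(a), $\|\bu_N\|_2\le C$ and $\|\bu_N\|_6\le CX_N$. Moreover $\bw_N(t)=\bu_N(t-\dt)$, if we set $\bu_N=0$ for $t\le0$. H\"older's inequality
\begin{equation}\label{holder}
\|f\|_4\le\|f\|_2^{1/4}\|f\|_6^{3/4}
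\end{equation}
then shows that $\|\bw_N\|_4$ is bounded in $L^{8/3}(0,T')$.

\begin{lemma}[Convergence of momenta]\label{momenta}
Let $t\in(0,T')$, $\lambda>1$ and $\bq\in V(\zeta(t)/\lambda)$. Then the sequence $m_{\zeta_N(t)}(\bu_N(t),\bq)$ converges.
\end{lemma}

\begin{proof}
Put $f_N(s)=m_{\zeta_N(s)}(\bu_N(s),\bq)$. By \eqref{geom} and the continuity of $\zeta$, there is $\delta_0\in(0,T'-t)$ such that $g_N(s)\ge\zeta(t)/\lambda$ for all $s\in[t,t+\delta_0]$ and all large $N$. So $\bq$ is admissible in the corresponding steps of \eqref{scheme}. Summing these steps gives
$$
f_N(s)-f_N(t)=\int_{\bar t}^{\bar s}\big(\langle F,\bq\rangle-c_{g_N}(\bw_N;\bu_N,\bq)-a_S(\eta_N,\psi)\big).
$$
Since $\bq\in H^1(B)\subset L^4(B)$ and $\|\bu_N\|_4\le CX_N$, the integrand is at most
$$
C_\bq\big(|P|+(1+\|\bw_N\|_4)(1+X_N)+a_S'(v_N,v_N)^{1/2}\big)
$$
in absolute value. This is bounded in $L^{8/7}(0,T')$, because $\frac38+\frac12=\frac78$. Hence, for $0<\delta\le\delta_0$,
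$$
\Big|f_N(t)-\frac1\delta\int_t^{t+\delta}f_N\Big|\le C_\bq(\delta+\dt)^{1/8}.
$$
For fixed $\delta$ the average converges, since $\bu_N$ and $v_N$ converge weakly and $\one_{\Omega(\zeta_N)}\bq$ converges strongly in $L^2((0,T')\times B)$. As $\delta$ is arbitrary, $f_N(t)$ is a Cauchy sequence.
\end{proof}

\begin{lemma}[Compactness at a fixed time]\label{fixedtime}
Let $t\in(0,T')$, and let $N_k,N_k'\to\infty$ be such that $X_{N_k}(t)$ and $X_{N_k'}(t)$ are bounded. Then $\bd_k=\bu_{N_k}(t)-\bu_{N_k'}(t)$ tends to zero in $L^2(B)$.
\end{lemma}

\begin{proof}
It suffices to show that every subsequence has a further subsequence tending to zero. By Lemma~\ref{rellich}(b) we may assume that $\bu_{N_k}(t)$ and $\bu_{N_k'}(t)$ both converge in $L^2(B)$. The limit $\bd$ of $\bd_k$ is then given by its wall velocity above the graph of $\zeta(t)$. By Lemma~\ref{momenta}, the momenta along the two subsequences have the same limit, that is,
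$$
m_{\zeta(t)}(\bd,\bq)=0\qquad\text{for all }\lambda>1\text{ and }\bq\in V(\zeta(t)/\lambda).
$$
Fix $\lambda>1$. For large $k$, \eqref{geom} gives $\bd_k\in V(\lambda\zeta(t))$, and so $S_{\lambda^2}\bd_k\in V(\zeta(t)/\lambda)$ by \eqref{squeeze}. Thus $m_{\zeta(t)}(\bd,S_{\lambda^2}\bd_k)=0$. Let $k\to\infty$ and then $\lambda\downarrow1$. We obtain $m_{\zeta(t)}(\bd,\bd)=0$. So $\bd$ vanishes in the fluid and has zero wall velocity, which means that $\bd=0$.
\end{proof}

\begin{theorem}\label{strong}
Both $\bu_N$ and $\bw_N$ converge to $\bu$ in $L^2(0,T';L^4(B))$.
\end{theorem}

\begin{proof}
Let $\varepsilon>0$, let $N_k,N_k'\to\infty$, and put
\begin{equation}\label{trunc}
\phi_k(t)=\Big(\|\bu_{N_k}(t)-\bu_{N_k'}(t)\|_2^2-\varepsilon X_{N_k}(t)^2-\varepsilon X_{N_k'}(t)^2\Big)^+ .
\end{equation}
Then $0\le\phi_k\le C$. We claim that $\phi_k(t)\to0$ for every $t\in(0,T')$. Indeed, along any subsequence on which $\phi_k(t)>0$ we have $X_{N_k}(t)^2+X_{N_k'}(t)^2\le C/\varepsilon$, so Lemma~\ref{fixedtime} applies to it. By dominated convergence,
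$$
\limsup_{k\to\infty}\int_0^{T'}\|\bu_{N_k}-\bu_{N_k'}\|_2^2\,dt\le2\varepsilon\sup_N\int_0^{T'}X_N^2\,dt .
$$
Hence $\bu_N$ is a Cauchy sequence in $L^2(0,T';L^2(B))$, and its limit is $\bu$ by \eqref{weakconv}. It is bounded in $L^2(0,T';L^6(B))$, so \eqref{holder} gives convergence in $L^2(0,T';L^4(B))$. The statement for $\bw_N=\bu_N(\cdot-\dt)$ follows from the continuity of translations in $L^2$.
\end{proof}

\begin{proposition}\label{limit}
The pair $(\bu,\eta)$ has properties (i) and (ii) of Definition~\ref{def}, and $\bu=\partial_t\eta\,\er$ above the wall. Moreover,
\begin{equation}\label{grad}
\one_{\Omega(g_N)}\nabla\bu_N\rightharpoonup\one_{\Omega(\zeta)}\nabla\bu\quad\text{weakly in }L^2((0,T')\times B).
\end{equation}
\end{proposition}

\begin{proof}
Letting $T'\uparrow T$, we pass to a diagonal subsequence such that $\bu_N(t)\to\bu(t)$ in $L^2$ on every box for a.e. $t\in(0,T)$. By Fatou's lemma, $\liminf_NX_N(t)<\infty$ for a.e. $t$. At such times Lemma~\ref{rellich}(b) shows that $\bu(t)\in\cV_F(t)$, and that $\bu(t)=v(t)\er$ on and above the wall.

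The left side of \eqref{grad} is bounded in $L^2$. By \eqref{geom}, a compact subset of the open space-time set $\{r<\zeta\}$ lies in $\{r<g_N\}$ for large $N$, and a compact subset of $\{r>\zeta\}$ lies outside it. So every weak limit point equals $\nabla\bu$ on the first set and $0$ on the second. This proves \eqref{grad}. The remaining bounds are inherited from Lemma~\ref{bounds}.
\end{proof}

\section{The limiting problem and weak solution}

\subsection{The test functions}
Let $(\bq,\psi)\in\cQ(0,T)$, and extend $\bq$ above the wall by $\psi\er$. Choose $T'<T$ so that its support in time lies in $[0,T')$, and let $M$ and $B$ be as in the previous section.

\begin{lemma}\label{testfn}
We have $\bq(t)\in V(\zeta(t))$, $\bq\in C([0,T'];H^1(B))$ and $\partial_t\bq\in L^2(0,T';L^{4/3}(B))$, and \eqref{chain} holds.
\end{lemma}

\begin{proof}
In the variables $(z,s)$ the interface $s=1$ is at rest, and the traces from its two sides agree. So the extended $\hat\bq$ lies in $C([0,T'];H^1(B_{M^2}))$, and $\partial_t\hat\bq\in L^2(0,T';L^{4/3}(B_{M^2}))$.

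Recall that $\zeta\in C([0,T'];C^1[0,L])$ and $\zeta\ge1/M$. The operators $f\mapsto f(z,r/\zeta(t,z))$ from $H^1(B_{M^2})$ to $H^1(B)$ are therefore uniformly bounded. They are strongly continuous in $t$, as one checks on smooth $f$. This gives $\bq\in C([0,T'];H^1(B))$. Since $\bq(t)\in\cV_F(t)$ and $\psi(t)\in H^2_0(0,L)$, it follows that $\bq(t)\in V(\zeta(t))$.

For smooth $\hat\bq$, \eqref{chain} is the chain rule. The norm of its right side in $L^2L^{4/3}$ is at most
$$\|\partial_t\hat\bq\|_{L^2L^{4/3}}+C\|\partial_t\eta\|_{L^2L^4}\|\hat\bq\|_{L^\infty H^1},$$
and $\partial_t\eta\in L^2(0,T';L^4(0,L))$ because it is the wall velocity of $\bu$. The general case follows by smooth approximation of $\hat\bq$.
\end{proof}

As $\lambda\downarrow1$, we have $S_\lambda\bq\to\bq$ in $C([0,T'];H^1(B))$ and $\partial_tS_\lambda\bq=S_\lambda\partial_t\bq\to\partial_t\bq$ in $L^2(0,T';L^{4/3}(B))$, while $\psi$ is unchanged. Each term of \eqref{weakstrip} is continuous under this convergence, since $\bu\in L^2(0,T';L^4(B))$ and $\one_{\Omega(\zeta)}\nabla\bu\in L^2((0,T')\times B)$. It is thus enough to prove \eqref{weakstrip} for $S_\lambda\bq$. By \eqref{squeeze}, we may assume from now on that
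\begin{equation}\label{margin}
\bq(t)\in V(\zeta(t)/\lambda)\quad\text{for all }t\in[0,T']\text{ and some fixed }\lambda>1 .
\end{equation}

\subsection{Passing to the limit}
Put $\bq_N(t)=\bq(t_{n-1})$ for $t\in(t_{n-1},t_n]$. Then $\bq_N\to\bq$ in $H^1(B)$ and $\psi_N\to\psi$ in $H^2_0(0,L)$, uniformly in $t$. By \eqref{geom} and \eqref{margin}, $\bq(t_{n-1})\in V(g^n)$ for all $n$ once $N$ is large. Insert $\bq(t_{n-1})$ in step $n$ of \eqref{scheme} and sum over $n$. The mass terms add up to
$$
-m_{\zeta^0}(\bu^0,\bq(0))-\sum_{n\ge1}m_{\zeta^n}\big(\bu^n,\bq(t_n)-\bq(t_{n-1})\big),
$$
and we obtain
\begin{multline}\label{weakN}
\int_0^{T'}\big(-m_{\zeta_N}(\bu_N,\partial_t\bq)+c_{g_N}(\bw_N;\bu_N,\bq_N)+a_S(\eta_N,\psi_N)-\langle F,\bq_N\rangle\big)dt\\
=m_{R+\eta_0}(\bu_0,\bq(0)).
\end{multline}
We pass to the limit term by term, using Theorem~\ref{strong}. By \eqref{geom}, the indicator functions of $\Omega(\zeta_N(t))$ and $\Omega(g_N(t))$ converge a.e. to that of $\Omega(\zeta(t))$ for each $t$.
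\begin{itemize}
\item In the mass term, $\bu_N$ and $v_N$ converge in $L^2L^4$, and $\one_{\Omega(\zeta_N)}\partial_t\bq$ converges in $L^2L^{4/3}$.
\item In the first half of $b_{g_N}$ and in the viscous term, \eqref{grad} is paired with $\bq_N\otimes\bw_N$ and with $\bD(\bq_N)$. Both converge strongly in $L^2L^2$.
\item In the second half of $b_{g_N}$, $\bu_N\otimes\bw_N$ converges in $L^1L^2$. The factor $\one_{\Omega(g_N)}\nabla\bq_N$ is bounded in $L^\infty L^2$ and converges in $L^2(B)$ for each $t$.
\item In the wall term, $\omega_Nv_N\to v^2$ in $L^1L^1$, and $\psi_N\to\psi$ uniformly.
\item The terms with $a_S$, $a_S'$ and $F$ converge by the weak convergence of $\eta_N$ and $v_N$ and the strong convergence of $\psi_N$ and $\bq_N$.
\end{itemize}
Hence \eqref{weakN} tends to \eqref{weakstrip}. We can now state the result.

\begin{theorem}[Main Theorem: viscoelastic and elastic cases]\label{main}
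Let $\rho_f,\rho_s,\mu,h$ and $C_0,C_1,C_2$ be positive, let $D_0,D_1,D_2$ be all positive or all zero, and let the data satisfy \eqref{data}. Then there are $T\in(0,\infty]$ and a weak solution $(\bu,\eta)$ of Problem~\ref{FSI} on $(0,T)$ such that
\begin{equation}\label{energy}
E(t)+\int_0^tD(\tau)\,d\tau\le E_0+K\big(\|P_{in}\|^2_{L^2(0,t)}+\|P_{out}\|^2_{L^2(0,t)}\big)
\end{equation}
for every finite $t\in[0,T]$, where $K$ depends only on $\mu$, $R$ and $L$. Either $T=\infty$, or
$$\lim_{t\to T}\ \min_{z\in[0,L]}\big(R+\eta(t,z)\big)=0 .$$
In the latter case, (i) and (ii) of Definition~\ref{def} hold also with $T'=T$.
\end{theorem}

\begin{proof}
Take $(\bu,\eta)$ from \eqref{weakconv} and $T$ from \eqref{T}. Proposition~\ref{limit} and the passage to the limit above show that $(\bu,\eta)$ is a weak solution. The alternative for $T$ follows from \eqref{T}, because $\zeta$ is continuous on $[0,\infty)\times[0,L]$. If $T<\infty$, the bounds of Lemma~\ref{bounds} with $\tau=T$ do not depend on $T'$, which gives the last assertion.

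It remains to prove \eqref{energy}. For a.e. $t\in(0,T)$, the pair $(\bu_N(t),v_N(t))$ converges to $(\bu(t),\partial_t\eta(t))$ in $L^2$ on every box. At each remaining finite $t\in(0,T]$, we choose as the value of $(\bu,\partial_t\eta)$ a weak limit point of this bounded sequence. At $t=0$ we take the initial data, for which \eqref{energy} is trivial. This only fixes a representative on a null set of times.

For each $t>0$ we then have, along a subsequence,
$$
\one_{\Omega(\zeta_N(t))}\bu_N(t)\rightharpoonup\one_{\Omega(\zeta(t))}\bu(t),\quad v_N(t)\rightharpoonup\partial_t\eta(t)\quad\text{in }L^2,\qquad \eta_N(t)\rightharpoonup\eta(t)\quad\text{in }H^2_0 .
$$
So $E(t)\le\liminf E_N(t)$. By \eqref{grad} and the weak convergence of $v_N$, also $\int_0^{T'}D\le\liminf\int_0^tD_N$ for every $T'<t$. Let $T'\uparrow t$. Since $\bar t\to t$, the estimate \eqref{energy} follows from \eqref{energyN}.
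\end{proof}

\end{document}
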